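\documentclass[11pt]{article}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\DeclareMathOperator{\crs}{cr}

\title{Polynomially many disjoint edges in complete graph drawings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Join every two of $n$ points in the plane by a curve, so that curves with a common endpoint never cross. We prove that at least $n^{c}$ of the curves are pairwise disjoint when $n$ is large, where $c>0$ is an absolute constant. No bound is assumed on the number of crossings between two curves without a common endpoint. Weinberger and Zeng showed that the number of pairwise disjoint curves tends to infinity, and their argument gives order $\log\log\log n$. We also obtain a polynomial bound under their second rule, which lets curves with a common endpoint cross freely and all other pairs at most once. Thus their theorem holds with polynomial dependence in both of its cases.
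\end{abstract}

\section{Introduction}

A \textit{complete graph drawing} consists of finitely many points in the plane, its vertices, and a simple curve between every two of them, its edges. As usual, an edge passes through no vertex, two edges have finitely many common points, and each such point is a common endpoint or a proper crossing. Edges with a common endpoint are \textit{adjacent}, and edges with no common point are \textit{disjoint}. Following Weinberger and Zeng~\cite{WZ}, we consider two rules.
\begin{equation*}
\begin{aligned}
&\text{Adjacent-simple: adjacent edges never cross;}\\
&\text{Separate-simple: non-adjacent edges have at most one crossing.}
\end{aligned}
\end{equation*}
The main theorem of~\cite{WZ} says that either rule forces $m$ pairwise disjoint edges once the number of vertices is large enough. It also shows that one extra crossing per pair, allowed in both rules at once, can destroy all disjoint pairs. The disjoint edges are found with Ramsey's theorem, applied to quadruples under the first rule and to $43$-tuples under the second. This requires a number of vertices that is triply exponential in $m$ in the first case, and a much taller tower in the second. We show that a polynomial is enough.

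\begin{theorem}\label{thm:main}
There is a constant $C$ such that, for every $m\geq 2$, every adjacent-simple or separate-simple complete graph drawing on at least $m^C$ vertices contains $m$ pairwise disjoint edges.
\end{theorem}

Earlier quantitative work concerns \textit{simple} drawings, which obey both rules. For simple complete graph drawings on $n$ vertices, Pach, Solymosi, and T\'oth~\cite{PST} and Pach and T\'oth~\cite{PT10} gave bounds of logarithmic type. Suk~\cite{Suk} found the first polynomial bound, $\Omega(n^{1/3})$. Ruiz-Vargas~\cite{RV} raised it to $\Omega(n^{1/2-\varepsilon})$, and Aichholzer, Garc\'ia, Tejel, Vogtenhuber, and Weinberger~\cite{AGTVW} to $\Omega(n^{1/2})$. Fox, Pach, and Suk~\cite{FPS} obtained $n^{\Omega(1/\log\log n)}$ disjoint edges in simple drawings of dense graphs from their structure theorem for pseudo-segments.

Our main contribution is the adjacent-simple case. Here the edges need not be pseudo-segments, and an even number of crossings no longer implies disjointness. Density alone does not help either, since the Type~I drawings of~\cite{WZ} contain large complete bipartite graphs without two disjoint edges. We prove a stronger statement than Theorem~\ref{thm:main} needs. An \textit{$r$-star} is a union of $r$ edges with a common endpoint.

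\begin{theorem}\label{thm:adjacent}
There is a constant $C$ such that, for all $m\geq2$ and $r\geq 1$, every adjacent-simple complete graph drawing on at least $rm^C$ vertices contains $m$ pairwise disjoint $r$-stars.
\end{theorem}

In the separate-simple case parity is available, and the proof is much shorter. We include it to complete Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:separate}
There is a constant $d$ such that, for every $k\geq 2$, every separate-simple complete graph drawing on at least $90k^{d+3}$ vertices contains $\Omega(k/\log k)$ pairwise disjoint edges.
\end{theorem}

We regard all drawings as lying on the sphere. After a small perturbation, no three edges pass through the same crossing. A \textit{cell} of a union of edges is a connected component of its complement. Two closed curves in general position cross an even number of times. Hence every closed curve, even a self-crossing one, gives a \textit{parity} to each point not on it, and this parity changes whenever we step across the curve.

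\section{The adjacent-simple case}\label{sec:adjacent}

This section proves Theorem~\ref{thm:adjacent}. We fix an adjacent-simple complete graph drawing. The plan is to divide the sphere repeatedly into two regions, each containing a dense subgraph on a constant fraction of the previous vertices. Two things must stay under control during logarithmically many steps: the density of the subgraphs, and the number of holes in the regions. We begin with the following fact from~\cite{WZ}.

\begin{proposition}[Weinberger and Zeng]\label{prop:four}
Any four vertices span a pair of disjoint edges.
\end{proposition}

We call a $4$-cycle $aba'b'$ \textit{tangled} if $ab$ crosses $a'b'$ and $ab'$ crosses $a'b$.

\begin{lemma}\label{lem:tangled}
If a connected set avoids the $4$-cycle $aba'b'$ and meets both $aa'$ and $bb'$, then this cycle is not tangled.
\end{lemma}
\begin{proof}
Neither $aa'$ nor $bb'$ crosses the cycle, and by hypothesis their interiors lie in the same cell of it. If they do not cross yet, we reroute $aa'$ inside this cell so that they do. The drawing on the four vertices is still adjacent-simple. By Proposition~\ref{prop:four}, two edges of the cycle are disjoint.
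\end{proof}

The \textit{rotation} at a vertex is the cyclic order of the edges leaving it. We write $[x;y,z,w]=1$ if $xy,xz,xw$ leave $x$ in counterclockwise order, and $[x;y,z,w]=0$ otherwise. The number of crossings between edges $e$ and $f$ is denoted by $\crs(e,f)$. The next lemma is standard for simple drawings.

\begin{lemma}\label{lem:parity}
In an adjacent-simple complete graph drawing on four labeled vertices, the rotations at any three vertices determine the rotation at the fourth, as well as the parity of $\crs(e,f)$ for all edges $e,f$.
\end{lemma}
\begin{proof}
The triangle $xyz$ is a simple closed curve, which we orient as $x\to y\to z$. The edge $xw$ starts on its left if and only if $[x;y,z,w]=0$, and crosses it only along $yz$. The edge $yw$ starts on its left if and only if $[y;x,z,w]=1$, and crosses it only along $xz$. Both edges end at $w$, so
\[
\crs(xw,yz)+\crs(yw,xz)\equiv 1+[x;y,z,w]+[y;x,z,w]\pmod 2.
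\]
Exchanging $(x,y)$ with $(z,w)$ preserves the left-hand side. Therefore
\[
[x;y,z,w]+[y;x,z,w]+[z;w,x,y]+[w;z,x,y]\equiv0\pmod 2,
\]
which gives the first assertion. The rotations also determine the parity of the sum of any two of the three numbers $\crs(xy,zw)$, $\crs(xz,yw)$, $\crs(xw,yz)$. Balko, Fulek, and Kyn\v{c}l~\cite[Section~2]{BFK} showed that at most one of these numbers is odd. The second assertion follows.
\end{proof}

A \textit{string graph} is the intersection graph of a family of curves. We need three results about them.
\begin{enumerate}
\item[(S1)] (Lee~\cite{Lee}) From a string graph with $N$ vertices and $e$ edges, one can delete $O(\sqrt e)$ vertices and divide the rest into two sets of size at most $2N/3$ with no edges between them.
\item[(S2)] (Fox and Pach~\cite{FP}) For every $\varepsilon>0$ there is $\delta>0$ with the following property. If $N$ curves have at least $\varepsilon N^2$ intersecting pairs, then one can select a subcurve of each so that the intersection graph of the subcurves has at least $\delta N^2$ edges and is the incomparability graph of a partial order.
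\item[(S3)] (Sinden~\cite{Sinden}) The $15$-vertex graph obtained by subdividing each edge of $K_5$ once is not a string graph.
\end{enumerate}

\begin{lemma}\label{lem:stars}
There is a constant $c>0$ such that, for any two vertices $z,z'$ and any non-empty sets $U,U'$ of other vertices, there are $W\subseteq U$ and $W'\subseteq U'$ with $|W|\geq c|U|$ and $|W'|\geq c|U'|$ such that $zu$ crosses $z'u'$ for all $(u,u')\in W\times W'$ or for none.
\end{lemma}
\begin{proof}
Color the edges $zu$ red and the edges $z'u'$ blue, and shorten them slightly at their ends. Curves of the same color are now disjoint. Replacing all curves of one color by equally many parallel copies, and doing the same for the other color, we may assume that each color has $N$ curves, with $N$ large. Let $\varepsilon$ be a small absolute constant.

Suppose that fewer than $\varepsilon N^2$ pairs cross. By (S1), deleting at most $N/10$ curves leaves two mutually disjoint groups, each with more than $N/2$ curves. We may assume that the first group has at least $N/4$ red curves. If the second has at least $N/4$ blue curves, we are done. Otherwise the second has at least $N/4$ red curves and the first has at least $N/4$ blue curves, and we are done again.

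If at least $\varepsilon N^2$ pairs cross, we apply (S2). Each color is a chain of the resulting partial order, so the blue elements incomparable with a given red element form an interval. For some constant $\alpha>0$, at least $\alpha N$ red elements have intervals of length at least $\alpha N$. Cut the blue chain into blocks of length $\lfloor\alpha N/2\rfloor$, ignoring a remainder. Each of these intervals contains a block, so some block lies in $\Omega(N)$ of them.
\end{proof}

From now on $n$ is sufficiently large. We say \textit{linear} for at least $\delta n$, and we speak of \textit{many} configurations of $k$ vertices if there are at least $\delta n^k$ of them, where $\delta>0$ is a constant. The constants in a conclusion, including the threshold for $n$, depend only on the constants in the hypothesis. Note that if each of many configurations contains a smaller one of a given kind, then there are many of the smaller kind.

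The next lemma replaces some vertices of a frequent configuration by linear sets. Its partition argument follows Fox, Pach, and Suk~\cite[Section~2]{FPS}. In a sequence $(z_1,\dots,z_p,u_1,\dots,u_q)$ of distinct vertices, we call $z_1,\dots,z_p$ the \textit{anchors}. An edge spanned by the sequence is \textit{anchored} if at least one of its endpoints is an anchor.

\begin{lemma}\label{lem:clone}
Fix $p,q\geq1$ and $\delta>0$. Let $H$ be a subgraph of the drawing with $n$ vertices, and let $\mathcal T$ be a set of at least $\delta n^{p+q}$ sequences of $p+q$ distinct vertices of $H$. Then there are anchors $z_1,\dots,z_p$ and disjoint sets $V_1,\dots,V_q$ of other vertices, of equal linear size, such that at least a $\delta/2$ fraction of $V_1\times\dots\times V_q$ completes the anchors to a member of $\mathcal T$. Moreover, the following data are the same for all $(u_1,\dots,u_q)\in V_1\times\dots\times V_q$:
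\begin{enumerate}
\item[(i)] which pairs of anchored edges cross;
\item[(ii)] the rotation of the anchored edges at each vertex of the sequence;
\item[(iii)] which anchored edges belong to $H$.
\end{enumerate}
\end{lemma}
\begin{proof}
Choose anchors with at least $\delta n^q$ completions, and let $V$ be the set of remaining vertices. Let $\varepsilon$ be small in terms of $p,q,\delta$. For two anchors $z,z'$, Lemma~\ref{lem:stars} gives a rectangle $W\times W'\subseteq V\times V$ on which the statement ``$zu$ crosses $z'u'$\,'' has a constant truth value. The rest of $V\times V$ is a disjoint union of two rectangles, and we apply the lemma to these in turn. After a bounded number of rounds, the selected rectangles cover all but $\varepsilon n^2$ pairs. We do this for every two anchors. We also cut the rotation at each anchor into boundedly many intervals of at most $\varepsilon n$ edges, where each edge to another anchor forms an interval by itself.

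Put two vertices of $V$ into the same part if they belong to the same sides of all selected rectangles and to the same intervals, and if they give the same data (i)--(iii) when added singly to the anchors. The number of parts is bounded. Discard a tuple in $V^q$ if two of its entries form an uncovered pair for some two anchors, if two entries share an interval, or if an entry lies in a part of size less than $cn$. For small $\varepsilon$ and $c$, at most $\delta n^q/2$ tuples are discarded.

The remaining tuples form a union of products of distinct parts, and (i)--(iii) are constant on each product. In one of these products, at least a $\delta/2$ fraction of the tuples are completions. By averaging, we can shrink its factors to size $\lceil cn\rceil$ without decreasing this fraction.
\end{proof}

We now describe the configuration to which Lemma~\ref{lem:clone} will be applied. A \textit{ladder} in a graph $H$ consists of \textit{rows} $a_1,\dots,a_{12}$ and \textit{columns} $b_1,\dots,b_{12}$, which are distinct vertices with all edges $a_ib_k$ in $H$, such that the following hold.
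\begin{enumerate}
\item[(L1)] For $i<j$ and $k<\ell$, the edges $a_ib_k$ and $a_jb_\ell$ are disjoint, while $a_ib_\ell$ and $a_jb_k$ cross.
\item[(L2)] For any distinct rows $a,a'$, the edges $aa',ab_1,\dots,ab_{12}$ leave $a$ in this cyclic order or its reverse. The same holds with rows and columns exchanged.
\end{enumerate}

A \textit{bundle} of size $n$ is a bipartite subgraph $G$ with parts $A,B$ of size $n$, such that the edges of $G$ at each $b\in B$ are consecutive in the rotation of all edges from $b$ to $A$. Its \textit{density} is $|E(G)|/n^2$. Subsets of $A$ and $B$ of equal size induce a bundle again.

A ladder in a bundle $G$, with rows in $A$, is \textit{guarded} if each row $z$ comes with two further vertices $g,g'\in A$, its \textit{guards}, with the following properties. All guards are distinct, and no guard is joined in $G$ to a column. Moreover, for every row $a\neq z$ and every column $b$, the edges $ag,ag'$ separate $az$ from $ab$ in the rotation at $a$. Guards will allow us to divide a bundle without losing density.

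Finally, a sequence of vertices is \textit{orderly} if, at each of them, the edges to the earlier vertices appear in the order of the sequence, clockwise or counterclockwise, and so do the edges to the later vertices. By Ramsey's theorem for quadruples, every long enough sequence has an orderly subsequence of any given length.

\begin{lemma}\label{lem:ladder}
There is an integer $T$ with the following properties. Every copy of $K_{T,T}$ without tangled $4$-cycles contains a ladder. Suppose in addition that this copy lies in a bundle, that its part in $A$ is $u_2,u_5,\dots,u_{3T-1}$ for an orderly sequence $u_1,\dots,u_{3T}$ in $A$, and that no other $u_i$ is joined in the bundle to its second part. Then the ladder can be chosen to be guarded, where $u_{3i-1}$ has the guards $u_{3i-2}$ and $u_{3i}$.
\end{lemma}
\begin{proof}
Order both parts. Color each choice of $a<a'$ and $b<b'$ by the crossing pairs and the rotations of the drawing on these four vertices. The product version of Ramsey's theorem gives $12$ rows and $12$ columns on which the color is constant. Then $[a;a',b_k,b_\ell]$ is the same for all $k<\ell$, and similarly at the columns, so (L2) holds. Each $4$-cycle has at most one crossing pair, and it has one because $K_{3,3}$ is not planar. After reversing the columns if necessary, we have (L1).

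For the second assertion, let $I(a,z)$ be the arc of the rotation at $a$ that is bounded by the edges to the guards of $z$ and contains $az$. We let the color also record which of $ab,ab'$ lie in $I(a,a')$, and which of $a'b,a'b'$ lie in $I(a',a)$. As the sequence is orderly, the arcs $I(a,z)$ with $z>a$ are pairwise disjoint, and so are those with $z<a$. No edge lies in two disjoint arcs, so in a constant color all these incidences are absent.
\end{proof}

An \textit{obstacle} is a union of at most two connected open sets, its \textit{pieces}. A \textit{split} of an obstacle $O$ is a pair of obstacles $O_1,O_2\supseteq O$ that together cover the sphere. Thus an edge avoiding $O_1$ is disjoint from every edge avoiding $O_2$. We obtain splits from the following observation.
\begin{equation}\label{eq:cover}
\parbox{0.85\textwidth}{If $Z$ and $Z'$ are disjoint connected unions of edges, then the cell of $Z$ containing $Z'$ and the cell of $Z'$ containing $Z$ cover the sphere.}
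\end{equation}
Indeed, the complement of the first cell is connected, contains $Z$, and avoids $Z'$.

\begin{proposition}\label{prop:split}
Let $H$ be a graph on $n$ vertices whose edges avoid an obstacle $O$, and suppose that $H$ has many ladders. Then $O$ has a split into two connected obstacles, each avoided by a bundle of linear size whose density is at least a positive constant.

If $H$ is a bundle with parts $A,B$ and has many guarded ladders, then each new bundle can be chosen to have parts $A'\subseteq A$ and $B'\subseteq B$, and to contain all edges of $H$ between $A'$ and $B'$.
\end{proposition}
\begin{proof}
Divide each ladder into four \textit{blocks}, the $i$-th consisting of the rows and columns numbered $3i-2$, $3i-1$, and $3i$. Apply Lemma~\ref{lem:clone}, taking as anchors all vertices, including the guards if there are any, except for the middle row and the middle column of each block. The middle row and column of block $i$ are replaced by sets $A_i$ and $B_i$. For all choices from these sets, the anchored edges between rows and columns belong to $H$ and satisfy (L1). We fix one choice that gives a ladder, guarded in the second case, and call it the \textit{model}.

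Consider block $i$. Let $a^-,a^+$ be its first and last rows, and $b^-,b^+$ its first and last columns. Put $e^-=a^-b^-$ and $e^+=a^+b^+$, and define
\[
P=\bigcup_{a\in A_i}(ab^-\cup ab^+),\qquad
Q=\bigcup_{b\in B_i}(a^-b\cup a^+b),\qquad X_i=P\cup Q.
\]
Below, $a$ ranges over $A_i$ and $b$ over $B_i$. By (L1), the edge $ab^-$ crosses $a^-b$ and avoids $a^+b$, while $ab^+$ crosses $a^+b$ and avoids $a^-b$. In particular, $X_i$ is connected. Also, $e^-$ and $e^+$ meet $X_i$ only in their endpoints. Let $\Omega_i$ be the cell of $X_i$ containing the interior of $e^-$.

Call an edge $ab$ \textit{normal} if $[b;a^-,a,a^+]$ has the same value as in the model. The normal edges form a bundle $G_i$. In any ladder, (L2) gives $[b;a^-,a,a^+]=[b;b^-,a^-,a^+]$, and the latter value is fixed by (ii). So every choice that gives a ladder uses a normal edge, and the density of $G_i$ is at least a positive constant.

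\medskip\noindent\textbf{Claim 1.} Let $ab$ be normal, let $x$ be a crossing of $ab^-$ and $a^-b$, and let $y$ be a crossing of $ab^+$ and $a^+b$. Let $\Lambda$ be the closed curve that visits $a,x,b,y$ along these four edges. With respect to $\Lambda$, both $e^-$ and $e^+$ have the parity opposite to that of the interior of $ab$. In particular, $ab$ avoids $\Omega_i$.

\smallskip\noindent\textbf{Proof of Claim 1.} In the rotation at $b$, the arc between $ba^-$ and $ba^+$ that contains $ba$ contains neither $bb^-$ nor $bb^+$, by (L2) and (ii). So these five edges have the same rotation as in the model. Apply Lemma~\ref{lem:parity} to $a,b$ and any two of $a^\pm,b^\pm$. The rotations at $b$ and at the two anchors agree with the model, hence so do the rotation at $a$ and the crossing parities. It follows that $aa^-,ab^-,ab,ab^+$ leave $a$ in this cyclic order or its reverse, and that $\crs(ab,e^-)$ is even.

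Compare the triangle $aa^-b^-$ with the closed curve $\Lambda'$ that follows $ab^+$ from $a$ to $y$, follows $a^+b$ from $y$ to $b$, and returns along $ab$. By the rotation at $a$, the two curves do not cross there. The edge $ab^-$ does not cross $\Lambda'$. The edge $e^-$ crosses $\Lambda'$ only along $ab$, hence an even number of times. So the third edge $aa^-$ crosses $\Lambda'$ an even number of times. These crossings all lie on the part of $a^+b$ between $y$ and $b$, and they are exactly the crossings of $aa^-$ with $\Lambda$.

Near $a$, the edges $aa^-$ and $ab$ lie on different sides of $\Lambda$. Therefore $a^-$ and the interior of $ab$ have different parities. As $e^-$ avoids $\Lambda$, the assertion holds for $e^-$. Exchanging the signs $+$ and $-$ proves it for $e^+$. Finally, $\Omega_i$ avoids $\Lambda\subseteq X_i$, so all its points have the parity of $e^-$.

\medskip\noindent\textbf{Claim 2.} The interior of $e^+$ also lies in $\Omega_i$.

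\smallskip\noindent\textbf{Proof of Claim 2.} Take interior points $p^-\in e^-$ and $p^+\in e^+$. We first check that none of the sets
\[
P,\qquad Q,\qquad Y_b=a^-b\cup\bigcup_{a\in A_i}ab^-,\qquad Y_a=ab^-\cup\bigcup_{b\in B_i}a^-b
\]
separates $p^-$ from $p^+$. We use the following routes along edges, in the same order:
\[
p^-,b^-,b^+,p^+;\qquad p^-,a^-,a^+,p^+;\qquad p^-,b^-,b,a^+,p^+;\qquad p^-,a^-,a,b^+,p^+.
\]
By adjacent-simplicity and (L1), each route meets its set only at vertices. At such a vertex, all edges of the set leave on one side of the route. At an anchor this follows from (ii), and at $a$ or $b$ there is only one such edge. So each route can be moved off its set.

Fix a curve $\pi$ from $p^-$ to $p^+$ in general position, and call a closed walk in $X_i$ \textit{even} if it crosses $\pi$ an even number of times. Walks may turn at crossings. By the previous paragraph, all closed walks within $P$, $Q$, $Y_b$, or $Y_a$ are even. Hence there are functions $\varphi_P:P\setminus\pi\to\mathbb Z_2$ and $\varphi_Q:Q\setminus\pi\to\mathbb Z_2$ whose values change along a walk exactly when it crosses $\pi$. Put $\psi=\varphi_P+\varphi_Q$ on $P\cap Q$. Then $\psi(x)=\psi(x')$ if and only if a closed walk that goes from $x$ to $x'$ in $P$ and returns in $Q$ is even.

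The set $P\cap Q$ consists of the \textit{minus crossings}, between some $ab^-$ and $a^-b$, and the \textit{plus crossings}, between some $ab^+$ and $a^+b$. Two minus crossings with the same $b$ have the same value of $\psi$, by a walk in $Y_b$. So do two with the same $a$, by a walk in $Y_a$. Every pair $(a,b)$ has a minus crossing, so $\psi$ is constant on the minus crossings. By symmetry it is constant on the plus crossings. For a normal edge, the walk $\Lambda$ is even by Claim~1, so the two constants are equal.

After adding a constant to $\varphi_Q$, the two functions therefore agree on $P\cap Q$. Thus every closed walk in $X_i$ is even. If we regard crossings as vertices, $X_i$ becomes a plane graph, and any two of its cells are separated by a cycle. So $p^-$ and $p^+$ lie in the same cell.

\medskip\noindent\textbf{Claim 3.} We have $X_j\subseteq\Omega_i$ for all $j\neq i$.

\smallskip\noindent\textbf{Proof of Claim 3.} The set $X_j$ is connected, and it avoids $X_i$ by (L1). Let $j<i$, and let $b'\in X_j$ be the last column of block $j$. By (L1) and adjacent-simplicity, the edge $a^-b'$ meets $X_i$ only at $a^-$. By (ii), it leaves $a^-$ in the same angle of $X_i$ as $e^-$. Hence $b'\in\Omega_i$. For $j>i$ we argue in the same way with $a^+$ and $e^+$, and use Claim~2.

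\medskip
By Claim~3 and \eqref{eq:cover}, any two of $\Omega_1,\dots,\Omega_4$ cover the sphere. A piece of $O$ avoids $X_i$, so it is contained in $\Omega_i$ or disjoint from it. The latter can happen for at most one $i$. Hence two of the four cells contain $O$, and they form a split. By Claim~1, the bundle $G_i$ avoids $\Omega_i$. This proves the first assertion.

Now let the ladders be guarded. By (iii), we have $A_i\subseteq A$ and $B_i\subseteq B$. We must show that every edge $ab$ of $H$ between $A_i$ and $B_i$ is normal. Let $z\in\{a^-,a^+\}$ have guards $g,g'$. By (iii), the vertices $a,z$ are neighbors of $b$ in $H$, while $g,g'$ are not. Since $H$ is a bundle,
\[
[b;a,g,g']=[b;z,g,g'].
\]
The same identity holds in the model, and its right-hand side is fixed by (ii). So Lemma~\ref{lem:parity}, applied to $a,b,g,g'$, shows that $[a;b,g,g']$ agrees with the model. Therefore $ag,ag'$ separate $ab$ from $az$, and these four edges have the same rotation as in the model. Now Lemma~\ref{lem:parity}, applied to $a,b,g,z$, shows that $[b;g,a,z]$ agrees with the model.

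Order the neighbors of $b$ in $H$ by turning counterclockwise around $b$, starting from a non-neighbor in $A$. As $H$ is a bundle, this order does not depend on the starting vertex. We have just shown that it compares $a$ with $a^-$ and with $a^+$ as in the model. By (ii), it also compares $a^-$ with $a^+$ as in the model. So $ab$ is normal.
\end{proof}

When ladders are scarce, we shall use disjoint triangles instead. The next lemma combines (S3) with Szemer\'edi's regularity lemma~\cite{KS}, as Pach and T\'oth~\cite{PT06} did to count string graphs.

\begin{lemma}\label{lem:triangles}
There is an integer $t$ with the following property. Suppose that $n$ vertices span many $t$-tuples of pairwise disjoint triangles that avoid an obstacle $O$. Then $O$ has a split into two obstacles, each avoided by many triangles on these vertices.
\end{lemma}
\begin{proof}
By two rounds of (S1), there is $\sigma>0$ such that a string graph with $M$ vertices and at most $\sigma M^2$ edges has four disjoint sets of at least $M/16$ vertices with no edges between different sets. Let $s=\lceil1/\sigma\rceil$, and let $t$ be the Ramsey number $R(15,s)$.

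Consider the intersection graph of the $N$ triangles that avoid $O$. We have $N=\Theta(n^3)$, and the graph has at least $\delta N^t$ independent $t$-tuples for a constant $\delta>0$. Take an $\varepsilon$-regular partition into at least $1/\varepsilon$ parts of equal size and an exceptional set, with $\varepsilon$ sufficiently small. At most $\delta N^t/2$ independent tuples meet two parts between which the density exceeds $1-\delta/t^2$. Only $O(t^2\varepsilon N^t)$ tuples meet the exceptional set, meet both parts of an irregular pair, or meet one part twice. Hence there are $t$ parts whose pairs are all regular with density at most $1-\delta/t^2$.

If $15$ of these parts had pairwise densities at least $\sigma$, then the induced embedding lemma would give every $15$-vertex graph as an induced subgraph, contrary to (S3). So $s$ of them have pairwise densities below $\sigma$. Their union has $M$ vertices and at most $M^2/(2s)+\sigma M^2/2\leq\sigma M^2$ edges. We obtain four families of many triangles such that triangles from different families are disjoint.

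The union of the $i$-th family has a connected component $Z_i$ containing many triangles. Indeed, if its components have $n_j$ vertices and $\tau_j\leq n_j^3$ triangles, then $\sum\tau_j\leq n\max\tau_j^{2/3}$. Consider $Z_1,\dots,Z_4$ together with one point from each piece of $O$, and fix a point $\infty$ outside these objects. Say that an object is \textit{inside} $Z_i$ if it lies in a cell of $Z_i$ not containing $\infty$. This is the descendant relation of a rooted forest with at most six nodes. At most two nodes have more than one child, so we may assume that $Z_1$ and $Z_2$ have at most one child each. For $i=1,2$, the other objects then occupy at most two cells of $Z_i$. Let $O_i$ be the union of these cells. It contains $O$ and avoids $Z_i$, and $O_1,O_2$ form a split by \eqref{eq:cover}.
\end{proof}

Fix $T$ and $t$ from Lemmas~\ref{lem:ladder} and~\ref{lem:triangles}. Choose $K$ such that every $2$-coloring of the quadruples of a $K$-set has a monochromatic subset of size $\max\{2T,3t\}$. Given an obstacle $O$, we call a set of vertices \textit{free} if at most a $K^{-2}$ fraction of its edges meet $O$, and \textit{blocked} if all of them do.

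\begin{lemma}\label{lem:blocked}
Fix $k$, and let $\mathcal T$ be a set of many sequences of a fixed length from $n$ vertices. Choose a position in these sequences. Then there is a free set of linear size, or there are many ways to put a blocked $k$-tuple in this position and single vertices in the others so that each of the $k$ resulting sequences belongs to $\mathcal T$.
\end{lemma}
\begin{proof}
For many choices of the other entries, the possible entries at the chosen position form a linear set $U$. If $U$ is not free, then it has linearly many vertices $u$ for which the set $\{v\in U: uv\text{ meets }O\}$ is linear. Pick such a vertex and continue inside this set. After $k$ steps we have either met a free set of linear size or found many blocked $k$-tuples in $U$.
\end{proof}

The next two propositions are the steps of our recursion.

\begin{proposition}\label{prop:free}
There is a constant $c_1>0$ with the following property. If an obstacle $O$ has a free set of size $n$, then it has a split in which each obstacle either has a free set of size at least $c_1n$, or is connected and avoided by a bundle of size at least $c_1n$ and density at least $c_1$.
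\end{proposition}
\begin{proof}
Order the free set. At least half of its $K$-subsets span only edges avoiding $O$. Color a quadruple $u<v<u'<v'$ according to whether $uv$ crosses $u'v'$. If one of these $K$-subsets has $2T$ vertices in the crossing color, then the first $T$ and the last $T$ of them span a $K_{T,T}$ without tangled $4$-cycles, by Proposition~\ref{prop:four}. This gives a ladder by Lemma~\ref{lem:ladder}. Otherwise the subset has $3t$ vertices in the other color, and their consecutive triples span $t$ pairwise disjoint triangles.

If many $K$-subsets are of the first kind, we apply Proposition~\ref{prop:split}. Otherwise Lemma~\ref{lem:triangles} gives a split $O_1,O_2$ with many triangles avoiding each $O_i$. Apply Lemma~\ref{lem:blocked}, with the obstacle $O_i$ and the Ramsey number $k=R(T,T)$, to the three vertices of these triangles in turn. If we find a free set of linear size, we keep $O_i$. If not, there are many triples of blocked $k$-tuples such that all edges between different tuples avoid $O_i$.

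Each blocked $k$-tuple contains $T$ vertices whose edges all meet the same piece of $O_i$. There are at most two pieces, so two of the three tuples use the same one. By Lemma~\ref{lem:tangled}, the $K_{T,T}$ between the corresponding sets has no tangled $4$-cycle. Hence many ladders avoid $O_i$. We apply Proposition~\ref{prop:split} and replace $O_i$ by one of the two larger obstacles that it provides.
\end{proof}

\begin{proposition}\label{prop:bundle}
There are constants $0<\rho\leq\min\{1/4,c_1/2\}$ and $0<c\leq\min\{1/2,c_1\}$ with the following property. If a connected obstacle $O$ is avoided by a bundle of size $n$ and density $\rho+x$, where $x>0$, then one of the following holds:
\begin{enumerate}
\item[(a)] $O$ has a free set of size at least $cn$;
\item[(b)] $O$ is avoided by a bundle of size at least $cn$ and density at least $\rho+(1+c)x$;
\item[(c)] $O$ has a split into two connected obstacles, each avoided by a bundle of size at least $cn$ and density at least $\rho+\rho x$.
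\end{enumerate}
The threshold for $n$ does not depend on $x$.
\end{proposition}
\begin{proof}
Let $G$ be the bundle, with parts $A,B$. We choose $c$ last and assume that (a) fails, so every application of Lemma~\ref{lem:blocked} below gives its second outcome.

Suppose first that the density is at least $1/2$. Applying Lemma~\ref{lem:blocked} to both ends of the edges of $G$, we get many copies of $K_{T,T}$ in $G$ whose parts are blocked. As $O$ is connected, Lemmas~\ref{lem:tangled} and~\ref{lem:ladder} give many ladders. Proposition~\ref{prop:split} yields a split with bundles of linear size and density at least an absolute constant $c_2$. We define $\rho=\min\{1/4,c_1/2,c_2/2\}$, and then (c) holds.

Now let the density be less than $1/2$, and let $0<\eta\leq1/3$ be a constant to be chosen. Suppose that some $A'\subseteq A$ and $B'\subseteq B$ of size at least $\eta n$ have a density that differs from $\rho+x$ by more than $x/2$. By averaging, we may take both of size $\lceil\eta n\rceil$. Then one of the four rectangles into which $A'$ and $B'$ divide $A\times B$ has density at least $\rho+x+\eta^2x/2$. Shrinking its sides to size $\lceil\eta n\rceil$ gives (b). So we may assume that
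\begin{equation}\label{eq:regular}
\parbox{0.85\textwidth}{any $A'\subseteq A$ and $B'\subseteq B$ of size at least $\eta n$ have density between $\rho+x/2$ and $3/4$.}
\end{equation}

By Lemma~\ref{lem:blocked} and Ramsey's theorem, $A$ contains at least $\delta n^{3T}$ blocked orderly sequences $u_1,\dots,u_{3T}$, where $\delta>0$ does not depend on $\eta$. Say that $b\in B$ \textit{fits} a sequence if its neighbors in $G$ among the $u_i$ are exactly $u_2,u_5,\dots,u_{3T-1}$. Choose a sequence in $A^{3T}$ one entry at a time, keeping the set of those $b$ that fit so far. As long as this set has size at least $\eta n$, all but fewer than $\eta n$ choices of the next entry keep at least a $\rho$ fraction of it, by \eqref{eq:regular}. So if $\eta\leq\rho^{3T}$, then all but $3T\eta n^{3T}$ sequences have at least $\rho^{3T}n$ fitting vertices. If also $\eta\leq\delta/(6T)$, this includes at least $\delta n^{3T}/2$ blocked orderly sequences.

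By Lemma~\ref{lem:blocked}, there are many ways to choose a blocked orderly sequence together with a blocked $T$-tuple of fitting vertices. By Lemmas~\ref{lem:tangled} and~\ref{lem:ladder}, the bundle $G$ has many guarded ladders. Proposition~\ref{prop:split} gives a split with two bundles of size at least $c_3n$, each containing all edges of $G$ between its parts. None of these counts depends on $\eta$, so neither does $c_3$, and we may also require $\eta\leq c_3$. By \eqref{eq:regular}, both bundles have density at least $\rho+x/2$, which gives (c).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:adjacent}]
Take $\rho$ and $c$ from Proposition~\ref{prop:bundle}. Choose $\theta>0$ and then $\gamma>0$ so small that
\[
\rho^\theta\geq0.9,\qquad c^\gamma\geq0.9,\qquad c^\gamma(1+c)^\theta\geq1.
\]
Let $n_0\geq2/\rho$ be a constant from which on Propositions~\ref{prop:free} and~\ref{prop:bundle} apply, and put $f(n)=(cn/(rn_0))^\gamma$. Let $\nu(O)$ be the largest number of pairwise disjoint $r$-stars avoiding $O$. For a split of $O$, we have $\nu(O)\geq\nu(O_1)+\nu(O_2)$. We prove two statements together by induction on $n\geq rn_0$.
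\begin{enumerate}
\item[(F)] If $O$ has a free set of size $n$, then $\nu(O)\geq f(n)$.
\item[(B)] If $O$ is connected and avoided by a bundle of size $n$ and density $\rho+x$ with $x>0$, then $\nu(O)\geq\frac23x^\theta f(n)$.
\end{enumerate}
In both situations some vertex has at least $\rho n\geq r$ edges avoiding $O$. So $\nu(O)\geq1$, which settles the case $cn\leq rn_0$. Otherwise $n'=\lceil cn\rceil$ satisfies $rn_0\leq n'<n$ and $f(n')\geq c^\gamma f(n)$. By averaging, a free set or a bundle of size at least $cn$ contains one of size exactly $n'$, with no loss of density in the case of a bundle.

For (F), apply Proposition~\ref{prop:free}. Since $c_1\geq2\rho$, each obstacle of the split is avoided by at least $\frac23\rho^\theta f(n')$ pairwise disjoint $r$-stars. Hence $\nu(O)\geq\frac43\cdot0.81f(n)\geq f(n)$. For (B), the three outcomes of Proposition~\ref{prop:bundle} give the lower bounds
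\[
c^\gamma f(n),\qquad \tfrac23(1+c)^\theta x^\theta c^\gamma f(n),\qquad 2\cdot\tfrac23\rho^\theta x^\theta c^\gamma f(n)
\]
on $\nu(O)$, respectively. Each is at least $\frac23x^\theta f(n)$, and the induction is complete.

The whole vertex set is free for the empty obstacle. By (F), any $n\geq rn_0m^{1/\gamma}/c$ vertices span $m$ pairwise disjoint $r$-stars. As $m\geq2$, we can take $C=1/\gamma+\log_2(n_0/c)$.
\end{proof}

\section{The separate-simple case}\label{sec:separate}

This section proves Theorem~\ref{thm:separate}. As in Suk's work on simple drawings~\cite{Suk}, we look for edges whose endpoints are rarely separated by triangles built on the other edges. His triangles share a vertex. Ours will be vertex-disjoint, so that crossings of adjacent edges play no role. The following lemma is a known consequence of a theorem of Pach and T\'oth~\cite{PT06}.

\begin{lemma}\label{lem:vc}
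There is a positive integer $d$ with the following property. If $\mathcal E$ and $\mathcal F$ are disjoint families of curves, $|\mathcal E|<k$, and any two curves of $\mathcal E\cup\mathcal F$ are disjoint or meet in a single proper crossing, then at most $k^d$ subsets of $\mathcal E$ occur as the set of curves crossed by a member of $\mathcal F$.
\end{lemma}
\begin{proof}
Pach and T\'oth proved that $N$ labeled curves, any two crossing at most once, have only $2^{o(N^2)}$ possible intersection graphs. If the members of $\mathcal F$ cross some $q$ curves of $\mathcal E$ in all $2^q$ possible patterns, then choosing $q$ members gives at least $(2^q-q)^q$ such graphs on $2q$ vertices. So $q$ is bounded by a constant $d$, and the Sauer--Shelah lemma gives the result.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:separate}]
Put $s=18k^2(3k^d+2)\leq90k^{d+2}$, and take disjoint sets $V_1,\dots,V_k$ of $s$ vertices each. Consider a game in which player $i$ chooses distinct vertices $o_i,a_i,b_i\in V_i$. Let $\Delta_i$ be their triangle, and put $e_i=a_ib_i$. We say that player $j\neq i$ \textit{disturbs} player $i$ if $a_i$ and $b_i$ have different parities with respect to $\Delta_j$, or if $e_j$ crosses exactly one of $o_ia_i$ and $o_ib_i$.

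If neither of $i,j$ disturbs the other, then $e_i$ and $e_j$ are disjoint. Indeed, $e_j$ crosses $\Delta_i$ an even number of times, and it crosses both or neither of $o_ia_i,o_ib_i$. By separate-simplicity, it does not cross $e_i$.

Whatever the other players choose, player $i$ has a choice that nobody disturbs. To see this, note that each of the other $k-1$ triangles is cut into at most $9k$ arcs by the rest of them. Every cell of their union borders one of these arcs, and the arc determines the parities of the cell with respect to all triangles but one. So there are at most $18k^2$ parity vectors, and some $3k^d+2$ vertices of $V_i$ have the same one. Color each edge among these vertices by the set of edges $e_j$, $j\neq i$, that it crosses. Take a maximal matching whose edges have distinct colors. By Lemma~\ref{lem:vc} it has at most $k^d$ edges. At least $k^d+2$ vertices remain, and by maximality the edges among them use at most $k^d$ colors. Hence two of these edges with a common endpoint have the same color, and we take them as $o_ia_i$ and $o_ib_i$.

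Let the cost of player $i$ be the number of players who disturb $i$. By Nash's theorem~\cite{Nash}, the players can choose independently at random so that no player can lower their expected cost by switching to a fixed choice. Player $i$ has at most $s^3$ choices, so one of them is undisturbed with probability at least $s^{-3}$. Let $p_j$ be the probability that $j$ disturbs this choice. By independence,
\[
s^{-3}\leq\prod_{j\neq i}(1-p_j)\leq\exp\Bigl(-\sum_{j\neq i}p_j\Bigr).
\]
Thus this choice has expected cost at most $3\ln s$, and the same bound holds for the random choice of player $i$. In some outcome, therefore, at most $3k\ln s$ pairs among $e_1,\dots,e_k$ cross. By Tur\'an's theorem, at least $k/(1+6\ln s)=\Omega(k/\log k)$ of these edges are pairwise disjoint.
\end{proof}

\section{The main result}\label{sec:main}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For adjacent-simple drawings, apply Theorem~\ref{thm:adjacent} with $r=1$. For separate-simple drawings, apply Theorem~\ref{thm:separate} with $k=Lm^2$, where $L$ is a sufficiently large constant. Since $m\geq2$, the required number of vertices is at most a fixed power of $m$ in both cases.
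\end{proof}

\section{Discussion}\label{sec:discussion}

Theorem~\ref{thm:adjacent} shows that every forest of stars appears without crossings in every adjacent-simple complete graph drawing of polynomially larger size. Nothing similar holds for separate-simple drawings, in which all pairs of adjacent edges may cross~\cite{WZ}. Weinberger and Zeng proved that large adjacent-simple complete graph drawings also contain every caterpillar without crossings. We do not know whether polynomial size suffices for this, even for paths, because our recursion provides no edges that link different regions.

At least $2m$ vertices are needed for $m$ disjoint edges, so Theorem~\ref{thm:main} is best possible up to the value of $C$. We have not determined this value. In the adjacent-simple case our exponent comes from Ramsey's theorem and the regularity lemma, and it is very large. The natural remaining question is whether either rule forces $\Omega(n)$ pairwise disjoint edges on $n$ vertices. We can neither prove nor disprove this. Our argument keeps only a small constant fraction of the vertices at each split, whereas a linear bound by this method would have to keep almost all of them.

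\end{document}
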